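\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gi}{\Gamma_\infty'}
\newcommand{\gag}{\Gamma_\infty'\backslash\Gamma/\Gamma_\infty'}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\ms}{\mathfrak{m}}

\begin{document}
\title[Residual equidistribution: an elementary proof]{An elementary proof of residual equidistribution for modular symbols and cohomology classes}
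\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantinescu and Nordentoft proved that the cohomology classes of a cusped hyperbolic orbifold of finite volume equidistribute jointly with the location of the cusps. Modular symbols modulo $p$ are the main example. We give a short, self-contained proof of their theorem for all cofinite groups in all dimensions, including classes of infinite order. It uses neither spectral theory nor mixing. Following a counting scheme of Mirzakhani, we pass to a limit of rescaled counting measures. The limit has a bounded density because cusps are well spaced, and the density is constant by a triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}
Among the predictions of Mazur and Rubin on the statistics of modular symbols is that the normalised symbols fall equally often into each residue class modulo a prime. Lee and Sun \cite{LS} proved this on average over the denominator, using transfer operators. Constantinescu and Nordentoft \cite{CN} then obtained a far more general theorem, about unitary characters of any cofinite group with cusps acting on $\Hy^{n+1}$. Their proof needs the meromorphic continuation of twisted Eisenstein series, the location of the poles, bounds for the Fourier coefficients on vertical lines, and a contour shift.

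In this paper we prove their theorem using only basic measure theory and the standard models of hyperbolic space. There are three ingredients, each proved in full below.
\begin{enumerate}
\item Cusps with denominator at most $X$ are at distance $\gg X^{-2}$ from one another (Lemma \ref{spacing}).
\item A bounded function on the light cone that transforms by a unitary character of the group is constant (Lemma \ref{constant}).
\item The average of the counting measure over all translates is a multiple of the invariant measure on the cone (Lemma \ref{mean}).
\end{enumerate}

\subsection{Results for modular symbols}
For $f\in\mathcal S_2(\Gamma_0(N))$ and $r\in\Q$ put
\[
\langle r,f\rangle=2\pi i\int_r^{i\infty}f(z)\,dz,\qquad
\ms_f^\pm(r)=\frac{\langle r,f\rangle\pm\langle -r,f\rangle}{\Omega_{f,\pm}} .
\]
Let $f_1,\dots,f_d$ be linearly independent Hecke eigenforms. As in \cite{CN}, suppose that the periods $\Omega_{f_j,\pm}$ are such that $\ms^\pm_{f_j}$ maps the reduced fractions $a/q$ with $N\mid q$ onto $\Z$. Write $\ms=(\ms_{f_1}^+,\ms_{f_1}^-,\dots,\ms_{f_d}^+,\ms_{f_d}^-)$. Then $\gamma\mapsto\ms(\gamma\infty)$, with $\ms(\infty)=0$, is a homomorphism $\Gamma_0(N)\to\Z^{2d}$. For a prime $p$, let $H_p\leq(\Z/p\Z)^{2d}$ be its image modulo $p$. Finally let
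\[
\Omega_{Q,N}=\{a/q\mid 0<a<q\leq Q,\ (a,q)=1,\ N\mid q\}.
\]

\begin{thm}\label{thm:ms}
For every prime $p$, every $\mathbf a\in H_p$ and every interval $I\subset\R/\Z$,
\[
\lim_{Q\to\infty}\frac{\#\{r\in\Omega_{Q,N}\cap I\mid \ms(r)\equiv\mathbf a \bmod p\}}{\#\Omega_{Q,N}}=\frac{|I|}{\#H_p}.
\]
We have $H_p=(\Z/p\Z)^{2d}$ exactly when the $2d$ symbols $\ms^\pm_{f_j}$ are linearly independent modulo $p$, which is the case for all but finitely many $p$.
\end{thm}

\begin{remark}
In \cite[Theorem 1.1]{CN} the limit is stated as $|I|/p^{2d}$ for every $p$, and is deduced from linear independence modulo $p$. Theorem \ref{thm:ms} gives that statement whenever it is true. Independence can fail, as it does for $N=11$ and $p=2$; see Remark \ref{eleven}.
\end{remark}

\subsection{Distribution of cohomology classes}
Let $n\geq1$ and let $G=\SV_{n-1}$ be the Vahlen group, a group of $2\times2$ matrices with $G/\{\pm I\}\cong\mathrm{Isom}^+(\Hy^{n+1})\cong\mathrm{SO}^0(n+1,1)$. It is $\SL_2(\R)$ for $n=1$ and $\SL_2(\C)$ for $n=2$. Let $\Gamma<G$ be discrete and cofinite with a cusp at $\infty$. Thus the translations in $\Gamma$ form a group
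$\Gi=\{\begin{psmallmatrix}1&\lambda\\0&1\end{psmallmatrix}\mid\lambda\in\Lambda\}$, where $\Lambda<\R^n$ is a lattice. Writing $c_\gamma$ for the lower left entry of $\gamma$, put
\[
T_\Gamma(X)=\{\gamma\in\gag\mid 0<|c_\gamma|\leq X\}.
\]
Each $\gamma\in T_\Gamma(X)$ determines a point $\gamma\infty\in\R^n/\Lambda$.

The group $H^1_{\Gi}(\Gamma,\R/\Z)$ consists of the homomorphisms $\omega:\Gamma\to\R/\Z$ vanishing on $\Gi$. Let $J_\omega$ be the closure of $\omega(\Gamma)$, and let $|\cdot|$ denote Haar probability measure on it. Classes $\omega_1,\dots,\omega_d$ are in \emph{general position} if a relation $\sum l_i\omega_i=0$ with $l_i\in\Z$ forces $l_i\omega_i=0$ for every $i$. The following is \cite[Theorem 1.8]{CN}.

\begin{thm}[Constantinescu--Nordentoft]\label{thm:main}
Suppose that $\omega_1,\dots,\omega_d\in H^1_{\Gi}(\Gamma,\R/\Z)$ are in general position. If $A_i\subset J_{\omega_i}$ and $B\subset\R^n/\Lambda$ are Borel sets whose boundaries have measure zero, then
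\[
\lim_{X\to\infty}\frac{\#\{\gamma\in T_\Gamma(X)\mid\omega_i(\gamma)\in A_i\text{ for all }i,\ \gamma\infty\in B\}}{\#T_\Gamma(X)}
=\frac{\vol(B)}{\vol(\R^n/\Lambda)}\prod_{i=1}^d|A_i|.
\]
\end{thm}

For a subgroup of $\mathrm{SO}^0(n+1,1)$ one takes its preimage in $G$, which doubles both counts. The proof also allows $|c_\gamma|<X$ in place of $|c_\gamma|\leq X$.

\begin{remark}
Equidistribution of the cusps alone has long been accessible by ergodic theory. For $n=1$, Veech \cite{Ve} counted discrete orbits in the plane with the help of the mixing method of Eskin and McMullen \cite{EM}; see \cite{BNRW} for the history. For general $n$, see Oh--Shah \cite{OS} and Parkkonen--Paulin \cite[Section 2]{PP}. When the $\omega_i$ have finite order, Theorem \ref{thm:main} can be deduced by applying the results in \cite{PP} to their common kernel. This route requires mixing of the geodesic flow, then equidistribution of translated horospheres, and then a passage to counting. For classes of infinite order one would need the same steps on a compact extension of the flow. None of these results is used here.
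\end{remark}

\begin{remark}\label{credit}
The work closest to ours in method is that of Mirzakhani \cite{Mi} on simple closed geodesics. From it we take the plan of proving that a limit of counting measures is absolutely continuous, applying ergodicity, and finding the constant by averaging. Arana-Herrera \cite[Section 2]{AH} explains this plan for the primitive vectors of $\Z^2$. In both places absolute continuity comes from an ambient set of integral points, and ergodicity is quoted.

A general $\Gamma$ has no such integral points. What we add is the device of replacing each orbit point by a half-line. The spacing of the cusps then gives absolute continuity, as well as the uniform bound needed for averaging, and a character can be carried along at no cost. The three lemmas are versions of classical facts, and are credited where they appear.
\end{remark}

\begin{remark}
Like the statement of Theorem \ref{thm:main}, our proof gives no rate of convergence. The spectral method also gives a power saving in each Weyl sum, and results on variance and bias \cite{CN}. We do not reprove those.
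\end{remark}

Section \ref{idea} outlines the argument for $\Gamma_0(N)$. Section \ref{geometry} introduces the light cone and proves the spacing bound. In Section \ref{measures} we find the limit of the twisted counting measures, and in Section \ref{proofs} we deduce the two theorems.

\section{Idea of proof}\label{idea}
Take $\Gamma=\Gamma_0(N)$ and $\chi(\gamma)=\exp(2\pi i\,l\,\ms^\pm_f(\gamma\infty)/p)$ with $p\nmid l$. We want cancellation in the sum of $\chi$ over $\Omega_{Q,N}$. For each first column $(a,c)$ of a matrix $\gamma\in\Gamma$, put the mass $\chi(\gamma)/Q^2$ at the point $(a,c)/Q$ of the plane. Scaling commutes with the linear action of $\Gamma$, so this measure transforms under $\Gamma$ by $\chi$. That remains true if we smear each mass outwards along its ray.

Distinct fractions with denominators at most $Q$ are at least $Q^{-2}$ apart. So mass cannot concentrate across the rays, and after smearing it cannot concentrate along them. Every limit as $Q\to\infty$ therefore has a bounded density $F$, with $F(\gamma v)=\chi(\gamma)F(v)$. Now consider
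\[
D(v,w)=\int_{\Gamma\backslash\SL_2(\R)}|F(gv)-F(gw)|\,dg .
\]
For independent $v,w$ this depends only on $\det(v,w)$. Taking $w$ close to $v$ shows that it is small when the determinant is small. But any two vectors both have small determinant with a very short third vector. By the triangle inequality $D=0$, so $F$ is constant. Since $\chi\neq1$, the constant is zero, and this is the cancellation we wanted.

For general $n$, the light cone takes the place of the plane and the Lorentz product takes the place of the squared determinant.

\section{Geometry of \texorpdfstring{$\Hy^{n+1}$}{hyperbolic space}}\label{geometry}

\subsection{Vahlen group}
Write points of $\Hy^{n+1}$ as $P=(x,y)$ with $x\in\R^n$ and $y>0$. We recall the basic formulas of the Vahlen model \cite{Ah}, \cite[Section 1]{EGM}. The non-zero entries of $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in G$ lie in the Clifford group, which contains $\R^n\setminus\{0\}$. On this group the norm $|\cdot|$ is multiplicative and is preserved by the involution $*$. We have
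\begin{equation}\label{vahlen}
g^{-1}=\begin{pmatrix}d^*&-b^*\\-c^*&a^*\end{pmatrix},\qquad g\infty=ac^{-1},\qquad
y(gP)=\frac{y}{|cx+d|^2+|c|^2y^2}.
\end{equation}
The group $G$ is unimodular, and contains $\SL_2(\R)$ and all translations of $\R^n$. We normalise its Haar measure so that $\GG$ has mass $1$.

\subsection{The light cone}
Equip $\R\times\R^n\times\R$ with the Lorentz product
\[
[(\alpha,\xi,\beta),(\alpha',\xi',\beta')]=\alpha\beta'+\alpha'\beta-2\,\xi\cdot\xi' .
\]
The map $P\mapsto\widehat P=y^{-1}(1,x,|x|^2+y^2)$ is the hyperboloid model of $\Hy^{n+1}$, in which $G$ acts linearly and preserves $[\cdot,\cdot]$. The positive light cone $V$ consists of the positive multiples of $v_\infty=(0,0,1)$ and the vectors
\[
v(x,r)=r(1,x,|x|^2),\qquad x\in\R^n,\ r>0.
\]
Its rays correspond equivariantly to the boundary points $\infty$ and $x$. We use $(x,r)$ to regard $\R^n\times(0,\infty)$ as an open subset of $V$. Directly from the definition,
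\begin{equation}\label{product}
[v(x,r),v(x',r')]=rr'|x-x'|^2,\qquad [v_\infty,v(x,r)]=r,\qquad [v_\infty,\widehat P]=1/y.
\end{equation}
Since $\widehat P/y\to v_\infty$ as $y\to\infty$ with $x$ fixed, the last formula in \eqref{vahlen} gives
\begin{equation}\label{orbit}
[v_\infty,gv_\infty]=|c_g|^2,\qquad\text{and hence}\qquad gv_\infty=v(g\infty,|c_g|^2)\quad\text{if }c_g\neq0 .
\end{equation}

The group $G$ is transitive on $V$, since it is transitive on rays and the real diagonal matrices scale $v_\infty$ by every positive factor. Translation by $b$ fixes $v_\infty$ and sends $v(x,r)$ to $v(x+b,r)$. By \eqref{product}, it follows that
\begin{equation}\label{pairs}
G\text{ is transitive on }\{(v,w)\in V^2\mid[v,w]=t\}\text{ for each }t>0 .
\end{equation}
The usual Lorentz-invariant measure on the cone, $d\alpha\,d\xi/\alpha$, is
\[
dm=r^{n-1}\,dx\,dr,
\]
the ray through $v_\infty$ being null. It satisfies $m(RE)=R^nm(E)$ for $R>0$. As on any homogeneous space, every $G$-invariant Radon measure on $V$ is a multiple of $m$ \cite[Section 2.6]{Fo}.

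\subsection{Hyperbolic quotients}
Let $\Gamma_\infty$ be the stabiliser of $\infty$ in $\Gamma$, and let $\mathcal P$ be a half-open fundamental parallelepiped for $\Lambda$. Left multiplication by $\Gi$ preserves $c_\gamma$ and translates $\gamma\infty$ by $\Lambda$. So we may identify
\begin{equation}\label{cosets}
T_\Gamma(X)=\{\gamma\in\Gamma/\Gi\mid\gamma v_\infty\in\mathcal P\times(0,X^2]\}.
\end{equation}
The next lemma generalises the spacing of Farey fractions. The first part of its proof is a form of Shimizu's lemma \cite{Sh}, and is obvious for $\Gamma_0(N)$.

\begin{lemma}\label{spacing}
There is a constant $C=C(\Gamma)$ such that, for all $g\in G$, all $R>0$ and all cubes $W\subset\R^n$ of side $\ell$,
\[
\#\{\gamma\in\Gamma/\Gi\mid g^{-1}\gamma v_\infty\in W\times(0,R]\}\leq C(1+\ell R)^n .
\]
\end{lemma}

\begin{proof}
Fix $0\neq\lambda\in\Lambda$. If $\gamma\in\Gamma$ has first column $(a,c)$, then
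\[
\gamma\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\gamma^{-1}
=I+\begin{pmatrix}-a\lambda c^*&a\lambda a^*\\-c\lambda c^*&c\lambda a^*\end{pmatrix}
\]
is a non-trivial element of $\Gamma$. By discreteness, $|a|+|c|$ is bounded away from $0$. If $c\neq0$, we can arrange that $ac^{-1}\in\mathcal P$ without changing $c$. Then $|a|\ll|c|$, so $|c|\geq c_0$ for some $c_0=c_0(\Gamma)>0$. If $c=0$, the bound applied to all $\gamma^j$, $j\in\Z$, gives $|a|=1$, and hence $|d|=1$. So $\Gamma_\infty$ preserves $y$, and each coset in $\Gi\backslash\Gamma_\infty$ has an element moving $(0,1)\in\Hy^{n+1}$ into the bounded set $\mathcal P\times\{1\}$. By discreteness again, $[\Gamma_\infty:\Gi]<\infty$.

Now let $g^{-1}\gamma v_\infty=v(x,r)$ and $g^{-1}\gamma'v_\infty=v(x',r')$, where $r,r'\leq R$ and $\gamma\Gamma_\infty\neq\gamma'\Gamma_\infty$. By \eqref{product} and \eqref{orbit},
\[
R^2|x-x'|^2\geq[\gamma v_\infty,\gamma'v_\infty]=|c_{\gamma^{-1}\gamma'}|^2\geq c_0^2 .
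\]
A $(c_0/R)$-separated subset of $W$ has $O((1+\ell R)^n)$ points, and each point accounts for at most $[\Gamma_\infty:\Gi]$ cosets.
\end{proof}

\section{Twisted counting measures for \texorpdfstring{$\Hy^{n+1}$}{hyperbolic space}}\label{measures}
Let $\chi$ be a unitary character of $\Gamma$ that is trivial on $\Gi$, and let $R\geq1$. To each $\gamma\in\Gamma/\Gi$ we attach a measure $\rho_{\gamma,R}$ carried by a half-line in $V$, and we form the twisted sum:
\[
\rho_{\gamma,R}(E)=\int_{1/R}^\infty\mathbf 1_E(s\gamma v_\infty)\,\frac{ds}{s},\qquad
\nu_R^\chi=R^{-n}\sum_{\gamma\in\Gamma/\Gi}\chi(\gamma)\,\rho_{\gamma,R}.
\]
We write $\nu_R$ when $\chi=1$. For Borel sets $B\subset\R^n$ and $I\subset(0,\infty)$, and $g\in G$, a change of variable gives
\begin{equation}\label{ray}
\rho_{\gamma,R}\big(g(B\times I)\big)=\int_I\mathbf 1_{B\times(0,rR]}(g^{-1}\gamma v_\infty)\,\frac{dr}{r}.
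\end{equation}
Call $U=W\times I$ a \emph{box} if $W$ is an open cube, of side $\ell$ say, and $I$ is an open interval with compact closure in $(0,\infty)$. Summing \eqref{ray} over $\gamma$ and using Lemma \ref{spacing}, we get
\begin{equation}\label{box}
\nu_R(gU)\leq C\int_I\Big(\frac1R+\ell r\Big)^n\frac{dr}r\ \xrightarrow[R\to\infty]{}\ C\,m(U).
\end{equation}
The $G$-translates of boxes form an open cover of $V$, so
\begin{equation}\label{bounded}
\sup_{g\in G,\ R\geq1}\nu_R(gE)<\infty\qquad\text{for every compact }E\subset V.
\end{equation}
In particular $\nu_R^\chi$ is a locally finite complex measure with $|\nu_R^\chi|\leq\nu_R$. Reindexing its defining sum shows that, for relatively compact Borel sets $E$,
\begin{equation}\label{equivariant}
\nu_R^\chi(\gamma E)=\chi(\gamma)\,\nu_R^\chi(E),\qquad\gamma\in\Gamma .
\end{equation}

\subsection{Key lemmas}
For $\chi=1$, the first lemma is the ergodicity of $\Gamma$ on the space of horospheres, which goes back to Hedlund \cite{He} and Moore \cite{Mo}. Our proof is a geometric form of the usual argument for the Mautner phenomenon; compare \cite[Chapter 2]{Zi}.

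\begin{lemma}\label{constant}
Let $F:V\to\C$ be a bounded Borel function with $F(\gamma v)=\chi(\gamma)F(v)$ for all $\gamma\in\Gamma$ and $v\in V$. Then $F$ is constant $m$-almost everywhere.
\end{lemma}

\begin{proof}
Since $|\chi|=1$, we can define
\[
D(v,w)=\int_{\GG}|F(gv)-F(gw)|\,dg,\qquad v,w\in V.
\]
This satisfies the triangle inequality, and $D(hv,hw)=D(v,w)$ for $h\in G$. By \eqref{pairs} there is a function $\delta$ with $D(v,w)=\delta([v,w])$ whenever $[v,w]>0$.

We claim that $\delta(t)\to0$ as $t\to0$. Put $\Phi(g)=F(gv_\infty)$ and $h_t=\begin{psmallmatrix}1&0\\\sqrt t&1\end{psmallmatrix}$, and let $\mathcal F\subset G$ be a Borel fundamental domain for $\Gamma$. By \eqref{orbit},
\[
\delta(t)=D(v_\infty,h_tv_\infty)=\int_{\mathcal F}|\Phi(g)-\Phi(gh_t)|\,dg .
\]
The integral over any compact subset of $\mathcal F$ tends to $0$, by continuity of translation in $L^1_{\mathrm{loc}}(G)$. As $\Phi$ is bounded and $\mathcal F$ has finite measure, the claim follows.

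Given $v,w\in V$, choose $z\in V$ proportional to neither. Then $[v,z]$ and $[z,w]$ are positive by \eqref{product}, and
\[
D(v,w)\leq D(v,\eps z)+D(\eps z,w)=\delta(\eps[v,z])+\delta(\eps[z,w])\ \xrightarrow[\eps\to0]{}\ 0 .
\]
So $D=0$. Applying Tonelli's theorem to $\int_VD(v_\infty,w)\,dm(w)=0$, we find $g$ such that $F(gw)=F(gv_\infty)$ for almost all $w$. Since $g$ preserves $m$, the lemma follows.
\end{proof}

The second lemma is the mean value formula of Siegel \cite{Si} and Veech \cite{Ve}. We do not need the value of the constant.

\begin{lemma}\label{mean}
There is a constant $\kappa=\kappa(\Gamma)>0$ such that, for all $R\geq1$ and all Borel sets $E\subset V$,
\[
\int_{\GG}\nu_R(gE)\,dg=\kappa\,m(E).
\]
\end{lemma}

\begin{proof}
The integral is well defined by \eqref{equivariant}. For $R=1$ it is a non-zero $G$-invariant measure in $E$, finite on compact sets by \eqref{bounded}. So it equals $\kappa m$ for some $\kappa>0$. The general case follows from $\nu_R(gE)=R^{-n}\nu_1(gRE)$ and $m(RE)=R^nm(E)$.
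\end{proof}

We now combine the lemmas. Convergence of measures means vague convergence, that is, convergence against continuous functions of compact support.

\begin{prop}\label{limit}
As $R\to\infty$, we have $\nu_R\to\kappa m$, and $\nu_R^\chi\to0$ if $\chi\neq1$.
\end{prop}

\begin{proof}
By \eqref{bounded}, every sequence $R_j\to\infty$ has a subsequence along which $\nu_{R_j}^\chi$ converges. So it is enough to identify $\nu=\lim\nu_{R_j}^\chi$ when this limit exists.

Translates of boxes are open, so \eqref{box} gives $|\nu|(gU)\leq Cm(U)$ for every box $U$ and every $g\in G$. A Borel set $E\subset\R^n\times(0,\infty)$ can be covered by countably many boxes of total $m$-measure arbitrarily close to $m(E)$. Hence $|\nu|\leq Cm$ on every translate of $\R^n\times(0,\infty)$, and therefore on $V$. Thus $d\nu=F\,dm$ for a bounded Borel function $F$.

By \eqref{equivariant}, for each $\gamma\in\Gamma$ we have $F(\gamma v)=\chi(\gamma)F(v)$ almost everywhere. As $\Gamma$ is countable, we can make this hold everywhere by setting $F=0$ on a $\Gamma$-invariant null set. Lemma \ref{constant} now shows that $\nu=\kappa'm$ for a constant $\kappa'$, and $\kappa'=\chi(\gamma)\kappa'$ for all $\gamma$. If $\chi\neq1$, then $\kappa'=0$.

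If $\chi=1$, take $\varphi\in C_c(V)$ with $\int\varphi\,dm=1$. The functions $g\mapsto\int\varphi(g^{-1}v)\,d\nu_{R_j}(v)$ on $\GG$ tend pointwise to $\kappa'$. They are uniformly bounded by \eqref{bounded}, and each has integral $\kappa$ by Lemma \ref{mean}. By bounded convergence, $\kappa'=\kappa$.
\end{proof}

\section{Proof of main results}\label{proofs}
Both theorems follow from one asymptotic formula.

\begin{thm}\label{count}
Let $K$ be a compact metrisable abelian group with Haar probability measure $dk$. Let $\omega:\Gamma\to K$ be a homomorphism with dense image that vanishes on $\Gi$. If $A\subset K$ and $B\subset\R^n/\Lambda$ are Borel sets with null boundaries, then
\[
\lim_{X\to\infty}X^{-2n}\,\#\{\gamma\in T_\Gamma(X)\mid\omega(\gamma)\in A,\ \gamma\infty\in B\}=\kappa\,|A|\,\vol(B).
\]
\end{thm}

\begin{proof}
On $K\times V$ consider the positive measures
\[
\mu_R=R^{-n}\sum_{\gamma\in\Gamma/\Gi}\Delta_{\omega(\gamma)}\otimes\rho_{\gamma,R},
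\]
where $\Delta_k$ is the unit mass at $k$. If $\psi$ is a character of $K$, then by density $\psi\circ\omega$ is trivial only when $\psi$ is. So for $\varphi\in C_c(V)$, Proposition \ref{limit} gives
\[
\int\psi\otimes\varphi\,d\mu_R=\int\varphi\,d\nu_R^{\psi\circ\omega}\longrightarrow\kappa\int_K\psi\,dk\int_V\varphi\,dm .
\]
Every function in $C_c(K\times V)$ is a uniform limit of finite sums of such products, supported in a fixed compact set. In view of \eqref{bounded}, it follows that $\mu_R\to\kappa\,dk\otimes m$.

Regard $B$ as a subset of $\mathcal P$; its boundary in $\R^n$ is still null. Let $\mathcal N(R)$ be the cardinality in the statement for $X=\sqrt R$, and put $L=\kappa|A|\vol(B)$. For a compact interval $I\subset(0,\infty)$, the set $A\times B\times I$ is relatively compact and has null boundary. By \eqref{cosets} and \eqref{ray},
\[
R^{-n}\int_I\mathcal N(rR)\,\frac{dr}r=\mu_R(A\times B\times I)\longrightarrow L\int_Ir^{n-1}\,dr .
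\]
Take $I=[1/t,1]$ and $I=[1,t]$ with $t>1$. Since $\mathcal N$ is non-decreasing,
\[
L\,\frac{1-t^{-n}}{n\log t}\leq\liminf_{R\to\infty}\frac{\mathcal N(R)}{R^n}
\leq\limsup_{R\to\infty}\frac{\mathcal N(R)}{R^n}\leq L\,\frac{t^n-1}{n\log t}.
\]
Letting $t\to1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $K=\prod_iJ_{\omega_i}$ and $\omega=(\omega_1,\dots,\omega_d)$. Every character of $K$ has the form $k\mapsto\exp(2\pi i\sum_jl_jk_j)$ with $l_j\in\Z$. If it is trivial on $\omega(\Gamma)$, then general position gives $l_j\omega_j=0$ for all $j$. Then $l_j$ annihilates $J_{\omega_j}$, and the character is trivial on $K$. Hence $\omega(\Gamma)$ is dense in $K$. Now apply Theorem \ref{count} to the pairs $(\prod_iA_i,B)$ and $(K,\R^n/\Lambda)$, and divide, using $\kappa>0$.
\end{proof}

\subsection{Distribution of modular symbols mod \texorpdfstring{$p$}{p}}

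\begin{proof}[Proof of Theorem \ref{thm:ms}]
We may assume $N>1$, as $\mathcal S_2(\Gamma_0(1))=0$. Take $n=1$ and $\Gamma=\Gamma_0(N)$. The map $\gamma\mapsto\gamma\infty$ sends $T_\Gamma(Q)$ onto $\Omega_{Q,N}$, and its fibres are the pairs $\pm\gamma$. The limit formula is therefore Theorem \ref{count} with $K=H_p$ and $\omega(\gamma)=\ms(\gamma\infty)\bmod p$. The subspace $H_p$ is proper exactly when a non-zero linear form vanishes on it, that is, when the symbols are dependent modulo $p$.

For the last assertion we use the injectivity of the Eichler--Shimura map \cite[Chapter 8]{Shimura}: if $f,h\in\mathcal S_2(\Gamma)$ and $\langle\gamma\infty,f\rangle+\overline{\langle\gamma\infty,h\rangle}=0$ for all $\gamma\in\Gamma$, then $f=h=0$. Note that $\langle-r,f\rangle=\overline{\langle r,f^c\rangle}$, where $f^c(z)=\overline{f(-\bar z)}$. So the $2d$ homomorphisms $\gamma\mapsto\langle\pm\gamma\infty,f_j\rangle$ are linearly independent over $\C$, and hence so are the $\ms^\pm_{f_j}$. The image of $\Gamma$ in $\Z^{2d}$ thus has finite index, and $H_p=(\Z/p\Z)^{2d}$ for every $p$ not dividing that index.
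\end{proof}

\begin{remark}\label{eleven}
Exceptional primes do occur. Let $f$ be the newform of level $11$. Its periods $\langle\gamma\infty,f\rangle$ form a non-rectangular lattice $\Z\alpha+\Z(\alpha+i\beta)/2$ with $\alpha,\beta>0$; see the worked example $N=11$ in \cite{Cr}. If $\langle r,f\rangle=k\alpha+l(\alpha+i\beta)/2$, then up to sign $\ms_f^+(r)=2k+l$ and $\ms_f^-(r)=l$. Hence $H_2$ is the diagonal in $(\Z/2\Z)^2$.
\end{remark}

\end{document}
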